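\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\res}{\big\downarrow}
\newcommand{\ind}{\big\uparrow}
\newcommand{\sbc}{\mathcal{Z}}
\newcommand{\lin}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\hook}[2]{\mathsf{h}_{#1}(#2)}
\newcommand{\ahook}[2]{\mathsf{ah}_{#1}(#2)}

\begin{document}

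\title[Sylow restrictions with few linear constituents]{Sylow restrictions with few linear constituents\\ for symmetric groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gustavsson and Law classified the irreducible characters of symmetric groups whose restriction to a Sylow $p$-subgroup has at most $p$ distinct linear constituents. We give a short proof of their classification for all primes $p$. It needs no machine computation and assumes no earlier result on Sylow branching coefficients. We also obtain their formula for almost hook partitions from a single application of Mackey's theorem.
\end{abstract}

\maketitle

\section{Introduction}

The linear constituents of the restriction of a character to a Sylow subgroup have been much studied, originally because of their role in the McKay Conjecture. For symmetric groups, Giannelli \cite{G} determined when the restriction to a Sylow $2$-subgroup has only one linear constituent. Giannelli and Navarro \cite{GN} then proved that an irreducible character of degree divisible by $p$ has at least $p$ distinct linear constituents on a Sylow $p$-subgroup, and asked when equality holds. Gustavsson and Law \cite{GuL} answered this question. The purpose of this article is to give a simpler proof of their answer.

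Fix a prime $p$ and a Sylow $p$-subgroup $P_n$ of the symmetric group $S_n$. For a partition $\lambda$ of $n$, let $\chi^\lambda$ be the corresponding irreducible character of $S_n$, and let $L(\lambda)$ be the set of linear constituents of $\chi^\lambda\res_{P_n}$. The multiplicity $\sbc^\lambda_\phi$ of an irreducible character $\phi$ of $P_n$ in $\chi^\lambda\res_{P_n}$ is called a \emph{Sylow branching coefficient}. The classification takes different forms for $p=2$ and for odd $p$.

\begin{theorem}[{\cite[Theorem 1.1]{GuL}}]\label{thm:two}
Let $p=2$ and let $\lambda$ be a partition of $n$. Then $|L(\lambda)|=2$ exactly in the following cases:
\begin{enumerate}
\item $n=2^k$ with $k\ge2$, and $\lambda=(2^{k-1},2,1^{2^{k-1}-2})$;
\item $n=2^k+1$ with $k\ge1$, and $\lambda=(n-x,1^x)$ with $1\le x\le n-2$;
\item $\lambda$ is one of $(5,3)$, $(3^2,2)$, $(2^3,1^2)$ and $(3^3)$.
\end{enumerate}
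In all these cases both linear constituents have multiplicity one.
\end{theorem}

Define the \emph{depth} of $\lambda$ to be $d(\lambda)=n-\max(\lambda_1,\lambda_1')$, where $\lambda'$ is the conjugate partition. The set denoted $\mathcal{B}_n(n-j)$ in \cite{GuL} consists of the partitions of $n$ of depth at least $j$.

\begin{theorem}[{\cite[Theorem 1.2]{GuL}}]\label{thm:odd}
Let $p$ be odd, let $p^k\le n<p^{k+1}$ with $k\ge1$, and let $\lambda\notin\{(n),(1^n)\}$ be a partition of $n$.
\begin{enumerate}
\item If $n=p^k$, then
\[ |L(\lambda)|=\begin{cases} p-1&\text{if } d(\lambda)=1,\\ p&\text{if } 2\le d(\lambda)<p,\text{ or if } p=3 \text{ and }\lambda=(3^3),\end{cases} \]
and $|L(\lambda)|>p$ otherwise.
\item Suppose that $p^k<n<p^k+p$, and that $d(\lambda)<p$ or $k=1$. Then $|L(\lambda)|=p$, except that $|L((2^2))|=2$ when $p=3$. In every other case with $n\ne p^k$ we have $|L(\lambda)|>p$.
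\end{enumerate}
\end{theorem}

One step towards Theorem~\ref{thm:two} is an exact formula, which has since been used by Vanzi \cite{V}. Here $b(y)$ is the binary digit sum of $y$, and $\binom{a}{j}=0$ unless $0\le j\le a$.

\begin{theorem}[{\cite[Theorem 1.3]{GuL}}]\label{thm:ah}
Let $p=2$ and $k\ge2$, and let $\lin_k(y)$, for $0\le y<2^k$, be the linear characters of $P_{2^k}$ as labelled in Proposition~\ref{prop:hooks}. For $0\le x\le 2^k-4$,
\[ \sbc^{(2^k-2-x,2,1^x)}_{\lin_k(y)}=\binom{k-1}{x+1-y+b(y)}-\delta_{y,x+1}-\delta_{y,x+2}. \]
\end{theorem}

For $p=2$, the proof in \cite{GuL} uses several theorems on plethysm coefficients, tables of exceptional families of partitions, and direct computation for all $n\le16$. For odd $p$, it rests on the positivity theorems for Sylow branching coefficients in \cite{GL1,GL2,L}. We use none of these. Our tools are the classical branching rules, Mackey's theorem and Schur--Weyl duality. The only Sylow restrictions that need an individual calculation are those for $(5,3)$, $(3^2,2)$ and $(3^3)$, and each takes a few lines.

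As in \cite{G,GN,GuL}, we pass from $S_{pm}$ to $S_m$ by finding constituents $\chi^\mu\times\cdots\times\chi^\mu$ of the restriction of $\chi^\lambda$ to $S_m^{\times p}$. We call such a $\mu$ a \emph{root} of $\lambda$. Those papers start from a root given by an explicit formula. Here we divide the rows of $\lambda$ into \emph{packets}, each having at most $p$ rows and size divisible by $p$. Every such division gives a root, by the semigroup property of Littlewood--Richardson coefficients, and the freedom to choose the packets replaces most of the case analysis. For $p=2$ it yields two roots that differ by moving one box, and together these supply three linear constituents. For odd $p$ we examine a single packet, using Kostant's theorem \cite{K} on the trace of a Coxeter element. Pairs of roots were used earlier in \cite{G2} and \cite{GuL}, and our reduction to prime powers follows the outline of \cite{GuL}. Other borrowed ideas are credited where they appear.

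Section~\ref{sec:prelim} sets up roots and packets. Theorem~\ref{thm:ah} is proved in Section~\ref{sec:ah}, Theorem~\ref{thm:two} in Section~\ref{sec:two}, and Theorem~\ref{thm:odd} in Section~\ref{sec:odd}.

\section{Preliminaries}\label{sec:prelim}

We identify partitions with their Young diagrams and write $\lambda\vdash n$ if $\lambda$ has size $n$. The partition $\lambda+\mu$ is obtained by adding row by row, and $\lambda\sqcup\mu$ by collecting the rows of both. Conjugation exchanges these two operations. We call $(n)$ and $(1^n)$ \emph{linear}, $\hook{n}{x}=(n-x,1^x)$ the \emph{hook} with \emph{leg} $x$, and $\ahook{n}{x}=(n-2-x,2,1^x)$ an \emph{almost hook}. The trivial character of any group is $\triv$, and $\Lin(G)$ is the group of linear characters of $G$.

\subsection{The representation theory of the symmetric group}

Let $V^\lambda$ afford $\chi^\lambda$. For a tuple of partitions $\bmu=(\mu^{(1)},\dots,\mu^{(r)})$ of total size $|\lambda|$, let $c^\lambda_\bmu$ be the multiplicity of $\chi^{\mu^{(1)}}\times\cdots\times\chi^{\mu^{(r)}}$ in the restriction of $\chi^\lambda$ to the corresponding Young subgroup. We say that $\bmu$ \emph{occurs} in $\lambda$ if $c^\lambda_\bmu>0$. The following facts are standard \cite{F,JK}.

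\begin{enumerate}[label=(R\arabic*)]
\item\label{R:sign} We have $\chi^{\lambda'}=\sgn\cdot\chi^\lambda$. So $|L(\lambda')|=|L(\lambda)|$, and $L(\lambda')=L(\lambda)$ if $p$ is odd.
\item\label{R:LR} A partition $\mu$ is an entry of some pair occurring in $\lambda$ if and only if $\mu\subseteq\lambda$. If $\bmu$ occurs in $\lambda$, then $\lambda_1\le\sum_i\mu^{(i)}_1$.
\item\label{R:Young} If $\lambda\vdash rs$, then the multiplicity of $((s),\dots,(s))$ in $\lambda$ is the Kostka number $K_{\lambda,(s^r)}$. It is positive if and only if $\lambda$ has at most $r$ rows.
\item\label{R:hook} Only tuples of hooks occur in $\hook{n}{x}$. A tuple of $r$ non-empty hooks with legs $y_1,\dots,y_r$ has multiplicity $\binom{r-1}{x-y_1-\cdots-y_r}$. (Indeed, $V^{\hook{n}{x}}=\bigwedge^xV^{(n-1,1)}$.)
\item\label{R:cycle} The value of $\chi^\lambda$ on an $n$-cycle is $(-1)^x$ if $\lambda=\hook{n}{x}$, and $0$ if $\lambda$ is not a hook.
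\end{enumerate}

Let $t\in S_{pm}$ be the element of order $p$ that cyclically permutes the $p$ orbits of $S_m^{\times p}$, preserving the order within each orbit. For $\lambda\vdash pm$ and $\mu\vdash m$, put
\[ M^\lambda_\mu=\Hom_{S_m^{\times p}}\big((V^\mu)^{\otimes p},V^\lambda\big). \]
Then $t$ acts on $M^\lambda_\mu$ by $f\mapsto tf\tau^{-1}$, where $\tau$ is the corresponding shift of the tensor factors.

\begin{definition}
We call $\mu$ a \emph{root} of $\lambda$ if $M^\lambda_\mu\neq0$, that is, if the constant $p$-tuple $(\mu,\dots,\mu)$ occurs in $\lambda$. We call $\lambda$ \emph{twisted} if $t$ has two distinct eigenvalues on $M^\lambda_\mu$ for some $\mu$.
\end{definition}

Tensoring with the sign character identifies $M^\lambda_\mu$ with $M^{\lambda'}_{\mu'}$ and multiplies the action of $t$ by $\sgn(t)$. So both notions are compatible with conjugation. By \ref{R:Young}, $(m)$ is a root of $\lambda$ if and only if $\lambda$ has at most $p$ rows, and $(1^m)$ is a root if and only if $\lambda$ has at most $p$ columns. The empty partition is a root of itself.

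\subsection{Wreath products}

In this subsection $n=p^k$ with $k\ge1$, and $m=n/p$. We have $P_n=P_m^{\times p}\rtimes\langle t\rangle$. Every $\phi\in\Lin(P_n)$ restricts to $P_m^{\times p}$ as $\psi^{\times p}$ for some $\psi\in\Lin(P_m)$, and we say that $\phi$ \emph{lies over} $\psi$. Exactly $p$ linear characters lie over each $\psi$, and they are distinguished by their values at $t$. Thus $\Lin(P_n)$ is elementary abelian of order $n$.

The next two lemmas are known; compare \cite[Lemma 3.11]{GN} and the Clifford theory arguments in \cite{G,GL1}.

\begin{lemma}\label{lem:cycle}
If $g\in P_n$ is an $n$-cycle and $\lambda\vdash n$, then $\chi^\lambda(g)=\sum_{\phi\in L(\lambda)}\sbc^\lambda_\phi\,\phi(g)$.
\end{lemma}

\begin{proof}
The centraliser of $g$ in $P_n$ has order $n=|\Lin(P_n)|$. By column orthogonality, every non-linear irreducible character of $P_n$ vanishes at $g$.
\end{proof}

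\begin{lemma}\label{lem:lift}
Let $\lambda\vdash n$ and $\psi\in\Lin(P_m)$, and let $\bmu$ denote a $p$-tuple of partitions of $m$.
\begin{enumerate}[label=(\alph*)]
\item The total multiplicity in $\chi^\lambda\res_{P_n}$ of the linear characters over $\psi$ is $\sum_\bmu c^\lambda_\bmu\prod_i\sbc^{\mu^{(i)}}_\psi$. In particular, if $\psi\in L(\mu)$ for a root $\mu$ of $\lambda$, then some member of $L(\lambda)$ lies over $\psi$.
\item If a non-constant $\bmu$ occurs in $\lambda$ and $\psi\in\bigcap_iL(\mu^{(i)})$, then all $p$ linear characters over $\psi$ belong to $L(\lambda)$.
\item If $t$ has two distinct eigenvalues on $M^\lambda_\mu$ and $\psi\in L(\mu)$, then at least two members of $L(\lambda)$ lie over $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the $\psi^{\times p}$-isotypic subspace of $V^\lambda$. The eigenspaces of $t$ on $U$ are the isotypic subspaces of the members of $L(\lambda)$ over $\psi$. Intersecting $U$ with the $S_m^{\times p}$-isotypic components of $V^\lambda$ gives $U=\bigoplus_\bmu U_\bmu$, where $\dim U_\bmu=c^\lambda_\bmu\prod_i\sbc^{\mu^{(i)}}_\psi$. This proves (a).

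The element $t$ permutes the summands by rotating the tuples. A non-constant tuple has $p$ distinct rotations, so in (b) the space $U$ contains the regular representation of $\langle t\rangle$.

For (c), let $v\in V^\mu$ span a copy of $\psi$. Then $f\mapsto f(v^{\otimes p})$ is an injective map $M^\lambda_\mu\to U$ that commutes with $t$.
\end{proof}

\subsection{Roots and packets}

We use the semigroup property of Littlewood--Richardson coefficients in a form that keeps track of $t$. The proof, by multiplying highest weight vectors, is the usual one; see \cite{B,Z}.

\begin{lemma}\label{lem:semigroup}
Suppose that a $p$-tuple $(\mu^{(i)})_i$ of partitions of equal size occurs in $\alpha$, and that $\sigma$ is a root of $\rho$. Then $(\mu^{(i)}+\sigma)_i$ occurs in $\alpha+\rho$, and $(\mu^{(i)}\sqcup\sigma)_i$ occurs in $\alpha\sqcup\rho$. If $\alpha$ is twisted, then so are $\alpha+\rho$ and $\alpha\sqcup\rho$.
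\end{lemma}

\begin{proof}
By conjugation it is enough to treat sums. Take $N$ large. The irreducible polynomial $\GL_N(\C)$-modules $E^\mu$ can be realised as spans of products of minors of a generic matrix, and then $E^\mu E^\sigma\subseteq E^{\mu+\sigma}$ \cite[\S8.1]{F}. Using $p$ generic matrices, we realise every $E^{\mu^{(1)}}\otimes\cdots\otimes E^{\mu^{(p)}}$ inside one polynomial ring. By Schur--Weyl duality, its space of highest weight vectors of weight $\alpha$ has dimension $c^\alpha_\bmu$. For a constant tuple this space is $M^\alpha_\mu$, and $t$ acts by the ring automorphism that cycles the matrices.

Choose an eigenvector $h\in M^\rho_\sigma$ for $t$. Multiplication by $h$ is injective, and it sends highest weight vectors of weight $\alpha$ in $\bigotimes_iE^{\mu^{(i)}}$ to highest weight vectors of weight $\alpha+\rho$ in $\bigotimes_iE^{\mu^{(i)}+\sigma}$. It also sends eigenvectors of $t$ with distinct eigenvalues to eigenvectors with distinct eigenvalues.
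\end{proof}

\begin{definition}
A \emph{packet} of rows of $\lambda$ is a non-empty collection of at most $p$ rows whose total size is divisible by $p$. Packets of columns are defined in the same way.
\end{definition}

\begin{lemma}\label{lem:packets}
If $p$ divides $|\lambda|$, then the rows of $\lambda$ can be divided into packets. If the packets in such a division have sizes $ps_1,\dots,ps_r$, then $(s_1)\sqcup\cdots\sqcup(s_r)$ is a root of $\lambda$.
\end{lemma}

\begin{proof}
Among any $p$ integers, some non-empty subcollection has sum divisible by $p$. So we can remove packets until at most $p$ rows remain, and these form a last packet. A packet of size $ps$ has the root $(s)$. Now apply Lemma~\ref{lem:semigroup}.
\end{proof}

Finally, let $n$ be arbitrary, and write $n=q+r$, where $q$ is the largest power of $p$ not exceeding $n$. Then $P_n=P_q\times P_r$, and so
\begin{equation}\label{eq:product}
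L(\lambda)=\bigcup L(\mu)\times L(\nu),
\end{equation}
where the union is over the pairs $(\mu,\nu)$ occurring in $\lambda$ with $\mu\vdash q$ and $\nu\vdash r$. By induction on $n$, we recover the result of \cite{G,GN} that \emph{$L(\lambda)$ is never empty}: use Lemmas~\ref{lem:packets} and~\ref{lem:lift}(a) if $r=0$, and \eqref{eq:product} otherwise. Consequently, by \ref{R:LR},
\begin{equation}\label{eq:contain}
\text{the restrictions to $P_q$ of the members of $L(\lambda)$ form the set}\quad\bigcup_{\mu\subseteq\lambda,\ \mu\vdash q}L(\mu).
\end{equation}

\section{Sylow branching coefficients for almost hooks}\label{sec:ah}

In this section $p=2$, $n=2^k$ and $m=n/2$. The first result is due to Alperin and Giannelli \cite[Theorem 3.2]{G}. We include Giannelli's short argument.

\begin{proposition}\label{prop:hooks}
For $0\le x<n$, the character $\chi^{\hook{n}{x}}\res_{P_n}$ has a unique linear constituent $\lin_k(x)$, and it has multiplicity one. The characters $\lin_k(x)$ are distinct, so they exhaust $\Lin(P_n)$. If $k\ge1$, then $\lin_k(x)$ lies over $\lin_{k-1}(\lfloor x/2\rfloor)$.
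\end{proposition}

\begin{proof}
The case $k=0$ is trivial. By induction, \ref{R:hook} and Lemma~\ref{lem:lift}(a), the total multiplicity over $\lin_{k-1}(z)$ is $\binom{1}{x-2z}$. It remains to distinguish $\lin_k(2z)$ from $\lin_k(2z+1)$. By Lemma~\ref{lem:cycle} and \ref{R:cycle}, they take the values $1$ and $-1$ on an $n$-cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ah}]
Let $\theta=\chi^{\hook{n-1}{x+1}}$. The branching rule gives
\[ \theta\ind^{S_n}=\chi^{\ahook{n}{x}}+\chi^{\hook{n}{x+1}}+\chi^{\hook{n}{x+2}}. \]
The group $P_n$ is transitive, with point stabiliser $R=P_{2^{k-1}}\times\cdots\times P_2\times P_1$. By Mackey's theorem, the multiplicity of $\lin_k(y)$ in $\theta\ind^{S_n}\res_{P_n}$ is therefore the multiplicity in $\theta\res_R$ of
\[ \lin_k(y)\res_R=\lin_{k-1}(\lfloor y/2\rfloor)\times\lin_{k-2}(\lfloor y/4\rfloor)\times\cdots\times\lin_0(\lfloor y/2^k\rfloor). \]
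By \ref{R:hook} and Proposition~\ref{prop:hooks} this is $\binom{k-1}{x+1-e(y)}$, where $e(y)=\sum_{j\ge1}\lfloor y/2^j\rfloor=y-b(y)$. The two hooks account for $\delta_{y,x+1}+\delta_{y,x+2}$.
\end{proof}

We deduce the following as in \cite{GuL}.

\begin{corollary}\label{cor:ah}
Let $k\ge2$. Then $L(\ahook{n}{m-2})=\{\lin_k(m-2),\lin_k(m+1)\}$, and both multiplicities are one. Every other almost hook of size $n$ has at least three distinct linear constituents.
\end{corollary}

\begin{proof}
The function $e$ is weakly increasing, and it increases strictly on passing from an odd number to an even one. Also $e(m-2)=e(m-1)=m-k$ and $e(m)=e(m+1)=m-1$. So for $x=m-2$, the binomial coefficient in Theorem~\ref{thm:ah} is $1$ if $m-2\le y\le m+1$, and $0$ otherwise. This proves the first claim.

For the second, we may assume by conjugation that $x\le m-3$. Then $b(x),b(x+1)\le k-2$ and $b(x+2)\le k-1$. The multiplicities at $y=x$, $x+1$ and $x+2$ are
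\[ \binom{k-1}{b(x)+1},\qquad\binom{k-1}{b(x+1)}-1,\qquad\binom{k-1}{b(x+2)-1}-1. \]
The first two are positive. So is the third, unless $x+2$ is a power of $2$. In that case $b(x+3)=2$, and the multiplicity at $y=x+3$ is $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

We keep $p=2$. Two distinct partitions of the same size are \emph{adjacent} if moving one box turns one into the other. By Lemmas~\ref{lem:semigroup} and~\ref{lem:packets}, the decomposition $(a,b)=(2j,2j)+(a-2j,b-2j)$ shows that
\begin{equation}\label{eq:tworow}
(s-j,j)\text{ is a root of }(a,b)\text{ whenever }a+b=2s\text{ and }0\le j\le b/2.
\end{equation}

\begin{lemma}\label{lem:adjacent}
Let $\lambda\supseteq(2^3)$ have even size $n$, and suppose that $\lambda$ is neither $(2^3,1^{n-6})$ nor $(3^2,2)$. Then $\lambda$ has two adjacent roots that are not both hooks.
\end{lemma}

\begin{proof}
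Two of the first three rows have the same parity. Let their lengths be $a\ge b\ge2$, and write $\lambda=(a,b)\sqcup\rho$ and $a+b=2s$. If $\sigma$ is a root of $\rho$, then $(s-j,j)\sqcup\sigma$ is a root of $\lambda$ for $0\le j\le b/2$, and consecutive values of $j$ give adjacent roots. If $b\ge4$, we take $j=1,2$. If we can choose $\sigma$ with $\sigma_1\ge2$, we take $j=0,1$.

Now $\rho$ has a row of length at least $2$. So it has a packet of size at least $4$, and hence a root with $\sigma_1\ge2$, unless $\rho=(2,1^{2u})$. This leaves $\lambda=(a,b,2,1^{2u})$ with $b\in\{2,3\}$.

If $b=2$, then $a\ge4$, and we repeat the argument with the packet $(2,2)$ in place of $(a,b)$.

If $b=3$, we may assume that $u\ge1$, since otherwise $a\ge5$ and we can pass to $\lambda'=(3,3,2,1^{a-3})$. Use the packets $(a,1),(3,1),(2)$, or else the packets $(a,3),(2)$, and pair off the remaining rows. This gives the adjacent roots $(\frac{a+1}2,2,1^u)$ and $(\frac{a+3}2,1^{u+1})$.
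\end{proof}

For $k\ge2$, let $\cE_k$ consist of $\ahook{2^k}{2^{k-1}-2}$, together with $(5,3)$, $(3^2,2)$ and $(2^3,1^2)$ when $k=3$. This set is closed under conjugation, and no two of its members are adjacent.

\begin{proposition}\label{prop:power2}
Let $n=2^k$ with $k\ge2$, and let $\lambda\vdash n$ be a non-hook.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda\in\cE_k$, then $|L(\lambda)|=2$ and both multiplicities are one. Otherwise $|L(\lambda)|\ge3$.
\item If $\nu$ is adjacent to $\lambda$, then $|L(\lambda)\cup L(\nu)|\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=n/2$. We first deduce (b) from (a) for the same $k$. By (a), we may assume that $\lambda\in\cE_k$ and that $\nu$ is a hook. Only an almost hook can be a non-hook adjacent to a hook. So $\lambda=\ahook{n}{m-2}$, and $\nu$ has leg $m-1$ or $m$. By Corollary~\ref{cor:ah}, the linear constituent of $\nu$ is not in $L(\lambda)$.

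We prove (a) by induction on $k$. Corollary~\ref{cor:ah} deals with almost hooks, and so with $k=2$. Any other non-hook contains $(2^3)$ or $(3^2)$. Suppose that $\lambda$ is none of $(n-3,3)$, its conjugate and $(3^2,2)$. Then Lemma~\ref{lem:adjacent}, applied to $\lambda$ or $\lambda'$, gives adjacent roots $\mu,\nu$ of $\lambda$ that are not both hooks. By Lemma~\ref{lem:lift}(a) and part (b) for $k-1$,
\[ |L(\lambda)|\ge|L(\mu)\cup L(\nu)|\ge3. \]

Next let $\lambda=(n-3,3)$ with $k\ge4$. The pair $((m-2,2),(m))$ occurs in $\lambda$ by Pieri's rule, and $\triv\in L((m-2,2))$ by Theorem~\ref{thm:ah}. By Lemma~\ref{lem:lift}(b), two members of $L(\lambda)$ lie over $\triv$. The root $(m-1,1)$ from \eqref{eq:tworow} gives a third, over $\lin_{k-1}(1)$.

It remains to treat $(5,3)$ and $(3^2,2)$. By the Littlewood--Richardson rule, their restrictions to $S_4\times S_4$ are multiplicity-free, with the following constituents up to the order of the factors:
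\begin{align*}
(5,3)&:\quad (4)\times(4),\quad (3,1)\times(3,1),\quad (4)\times(3,1),\quad (3,1)\times(2^2);\\
(3^2,2)&:\quad (3,1)\times(3,1),\quad (2,1^2)\times(2,1^2),\quad (3,1)\times(2^2),\quad (2,1^2)\times(2^2).
\end{align*}
Since $L((2^2))=\{\lin_2(0),\lin_2(3)\}$, only the first two terms in each line contribute to Lemma~\ref{lem:lift}(a). They give two linear constituents of multiplicity one, lying over different characters of $P_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Write $n=q+r$ with $q=2^k$ and $0\le r<q$. Propositions~\ref{prop:hooks} and~\ref{prop:power2} cover $r=0$, and linear partitions have $|L(\lambda)|=1$. So let $r\ge1$ and let $\lambda$ be non-linear.

Suppose first that $\lambda=\hook{n}{x}$. By conjugation, assume that $1\le x\le(n-1)/2<q$. If $r=1$, then $P_n=P_q$, and the linear constituents are $\lin_k(x)$ and $\lin_k(x-1)$, each with multiplicity one. If $r\ge2$ and $x\ge2$, then $\lambda$ contains the hooks of size $q$ with legs $x$, $x-1$ and $x-2$, so $|L(\lambda)|\ge3$ by \eqref{eq:contain}. If $r\ge2$ and $x=1$, then the pairs $((q),(r))$, $((q-1,1),(r))$ and $((q),(r-1,1))$ occur in $\lambda$. They give three different members of $L(\lambda)$, because $L((r-1,1))$ has a non-trivial member by \eqref{eq:contain} and Proposition~\ref{prop:hooks}.

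Now suppose that $\lambda$ is not a hook, so $k\ge2$. If $\lambda=(3^3)$, then $\chi^\lambda\res_{S_8}=\chi^{(3^2,2)}$, and Proposition~\ref{prop:power2}(a) applies. Otherwise $\lambda$ contains a non-hook $\kappa\vdash q+1$ other than $(3^3)$, since a partition properly containing $(3^3)$ contains $(4,3,2)$ or its conjugate. If $\kappa$ has two removable boxes, then it contains two adjacent partitions of $q$ that are not both hooks. If not, then $\kappa$ is a rectangle with odd sides, and removing its corner leaves a partition that properly contains $(3^2,2)$ and so is not in $\cE_k$. In both cases Proposition~\ref{prop:power2} and \eqref{eq:contain} give $|L(\lambda)|\ge3$.
\end{proof}

\section{Odd primes}\label{sec:odd}

From now on $p$ is odd. Since $\chi^\lambda$ is rational, the $p-1$ Galois conjugates of a non-trivial $\phi\in\Lin(P_n)$ all have the same multiplicity in $\chi^\lambda\res_{P_n}$. As $2(p-1)>p$, it follows for $n\ge p$ that
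\begin{equation}\label{eq:galois}
|L(\lambda)|\le p\quad\Longleftrightarrow\quad L(\lambda)\text{ lies in a subgroup of $\Lin(P_n)$ of order }p.
\end{equation}
When $n=p^k$, let $T$ be the subgroup of order $p$ formed by the linear characters over $\triv$. To show that $|L(\lambda)|>p$, we shall find one member of $L(\lambda)$ outside $T$, and two members whose quotient generates $T$.

We start with a single packet. The next lemma combines special cases of theorems of Kostant \cite{K} and of Berenstein and Zelevinsky \cite{BZ}, and we prove what we need directly.

\begin{lemma}\label{lem:kostant}
Let $\alpha\vdash ps$ have at most $p$ rows. If $\alpha$ is not twisted, then it is $(x,y^{p-1})$ or $(x^{p-1},y)$, where $x\ge y\ge0$ and $x\equiv y\pmod p$.
\end{lemma}

\begin{proof}
By Schur--Weyl duality, $M^\alpha_{(s)}$ is the $(s^p)$-weight space of the $\GL_p(\C)$-module $E^\alpha$, with $t$ acting as a cyclic permutation matrix. This matrix fixes no other weight. Its trace on $M^\alpha_{(s)}$ is therefore its trace on $E^\alpha$, namely
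\[ \det\big(\zeta^{i(\alpha_j+p-j)}\big)\big/\det\big(\zeta^{i(p-j)}\big),\qquad\zeta=e^{2\pi\sqrt{-1}/p},\quad 1\le i,j\le p. \]
The matrix in the numerator either has two equal columns or is a column permutation of the one in the denominator. So the trace is $0$ or $\pm1$, and $\alpha$ is twisted as soon as $K_{\alpha,(s^p)}\ge2$.

To estimate this number, let $\gamma=(\gamma_1,\dots,\gamma_r)\vdash rs$, with zeros allowed. Then
\[ K_{\gamma,(s^r)}=\sum_\beta K_{\beta,(s^{r-1})}, \]
summed over those $\beta=(\beta_1,\dots,\beta_{r-1})\vdash(r-1)s$ with $\gamma_{i+1}\le\beta_i\le\gamma_i$ for all $i$. Each term is positive by \ref{R:Young}. Suppose that the $\gamma_i$ take at least three values. Then at least two of the intervals $[\gamma_{i+1},\gamma_i]$ have positive length. Since $\gamma_r<s<\gamma_1$, the required size of $\beta$ lies strictly between the extremes $rs-\gamma_1$ and $rs-\gamma_r$. So there are at least two terms, and $K_{\gamma,(s^r)}\ge2$.

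If instead $\gamma=(x^a,y^b)$ with $x>y$ and $a,b\ge2$, then $\beta=(x^{a-1},x+y-s,y^{b-1})$ takes three values, and again $K_{\gamma,(s^r)}\ge2$. For $r=p$, only the stated shapes remain. The congruence holds because $p$ divides $|\alpha|$.
\end{proof}

\begin{lemma}\label{lem:twisted}
Let $\lambda$ be a non-hook of size divisible by $p$. Then either $\lambda$ is twisted, or $p=3$ and $\lambda$ has distinct roots $\mu,\nu$ such that $(\mu,\mu,\nu)$ occurs in $\lambda$.
\end{lemma}

\begin{proof}
Call a partition \emph{good} if it satisfies this conclusion. Goodness is preserved by conjugation. By Lemmas~\ref{lem:semigroup} and~\ref{lem:packets}, it passes from $\alpha$ to $\alpha+\rho$ and $\alpha\sqcup\rho$ whenever $p$ divides $|\rho|$. The partition $(p,p)$ is good: use Lemma~\ref{lem:kostant} if $p\ge5$, and take $\mu=(2)$ and $\nu=(1^2)$ if $p=3$. Hence $(2^p)$ and $(p^{p-1})=(p,p)\sqcup(p^{p-3})$ are good as well.

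It follows that every non-hook $\alpha$ with at most $p$ rows and size divisible by $p$ is good. Indeed, we may assume that $\alpha$ has one of the shapes in Lemma~\ref{lem:kostant}. If $y\ge2$, then $\alpha=(2^p)+\rho$ for some $\rho$. If $y\le1$, then $\alpha=(x^{p-1},y)$ with $x\ge y+p$, so $\alpha=(p^{p-1})+\rho$ for some $\rho$.

Suppose now that $\lambda$ is not good. Then every packet of rows is a hook that is not twisted, so it is $(x)$ or $(x,1^{p-1})$ by Lemma~\ref{lem:kostant}. Thus every row has length $0$ or $1$ modulo $p$, and likewise every column. The second column has length at least $2$, hence at least $3$. So the first three rows have length at least $2$, and two of their lengths, say $x$ and $z$, are congruent modulo $p$. If $p\mid x$, these two rows form a packet. Otherwise the row of length $x$ lies in a packet $(x,1^{p-1})$, and then $(x,z,1^{p-2})$ is a packet. Neither is a hook, a contradiction.
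\end{proof}

\begin{lemma}\label{lem:nonlinear}
If $\lambda\vdash pm$ with $m\ge p$ and $d(\lambda)\ge p$, then $\lambda$ has a non-linear root.
\end{lemma}

\begin{proof}
If $\lambda$ has more than $p$ rows and more than $p$ columns, then no root is linear. So, by conjugation, assume that $\lambda$ has at most $p$ rows. It is enough to find a packet of columns of size $ps$ with $1<s<m$. The packet then has the root $(1^s)$ and the remaining columns have the root $(m-s)$, so $\lambda$ has the root $(1^s)+(m-s)$.

Divide the columns into minimal packets. There is more than one, since $\lambda$ has at most $p$ columns only if $\lambda=(p^p)$, and then each column is a packet. We may therefore assume that there are $m$ packets, each of size $p$. If two of them each have at most $p/2$ columns, their union is the packet we want. Otherwise at least $m-1\ge p-1$ of them contain a column of length $1$.

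Since $d(\lambda)\ge p$, there is a least $j$ with $\sum_{i\le j}(\lambda'_i-1)\ge p$. Both $j-1$ and $\lambda'_j-1$ are positive, and their product is at most $\sum_{i<j}(\lambda'_i-1)\le p-1$. So their sum is at most $p$. Hence the total size $S$ of the first $j$ columns satisfies
\[ p+j\le S=\sum_{i<j}(\lambda'_i-1)+(j-1)+\lambda'_j\le2p. \]
Adjoining $2p-S\le p-j$ columns of length $1$ gives a packet of size $2p$.
\end{proof}

\begin{lemma}\label{lem:oddhooks}
Let $n=p^k$ with $k\ge1$. If $2\le x\le n-3$, then $T\subseteq L(\hook{n}{x})$. In particular, $\triv\in L(\hook{n}{x})$ for every even $x$.
\end{lemma}

\begin{proof}
The second claim follows from the first, because the hooks with legs $0$ and $n-1$ are linear. If $k=1$, then by \ref{R:cycle} every linear character has multiplicity at least $\frac1p\big(\binom{p-1}{x}-(p-1)\big)>0$.

Let $k\ge2$ and $m=n/p$, and assume by conjugation that $x\le(n-1)/2$. Then $0<2\lfloor x/2\rfloor<p(m-1)$. So $2\lfloor x/2\rfloor$ is a sum of $p$ even numbers between $0$ and $m-1$, not all equal: choose each in turn as large as possible. The hooks of size $m$ with these legs form a non-constant tuple, which occurs in $\hook{n}{x}$ by \ref{R:hook}. By induction, Lemma~\ref{lem:lift}(b) applies with $\psi=\triv$.
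\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
(1) Let $n=p^k$ and $m=n/p$. We first show that
\begin{equation}\label{eq:shallow}
L(\lambda)=T\setminus\{\triv\}\quad\text{if }d(\lambda)=1,\qquad L(\lambda)=T\quad\text{if }2\le d(\lambda)<p.
\end{equation}
We may assume that $\lambda_1>n-p$. By \ref{R:LR}, every $p$-tuple of partitions of $m$ occurring in $\lambda$ has an entry $(m)$. So $\varnothing\ne L(\lambda)\subseteq T$ by Lemma~\ref{lem:lift}(a). If $\lambda=(n-1,1)$, then $\triv\notin L(\lambda)$ because $P_n$ is transitive, and the claim follows by Galois conjugation. Lemma~\ref{lem:oddhooks} covers the other hooks. If $\lambda$ is not a hook and $\phi$ generates $T$, then $\phi$ is non-trivial on an $n$-cycle of $P_n$, so Lemma~\ref{lem:cycle} and \ref{R:cycle} give $0=\sbc^\lambda_\triv-\sbc^\lambda_\phi$. This proves \eqref{eq:shallow}, and with it the case $k=1$.

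Next let $p=3$ and $\lambda=(3^3)$. The only triples of linear partitions of $3$ that occur in $\lambda$ are the two constant ones, once each, and $((2,1),(2,1),(2,1))$ occurs twice. By Lemma~\ref{lem:lift}(a), the total multiplicity over each of the three characters of $P_3$ is $2$. The non-linear irreducible characters of $P_9$ are induced from $P_3^{\times3}$ and so vanish at $t$, while $\chi^\lambda(t)=6$ by the Murnaghan--Nakayama rule. So every linear constituent takes the value $1$ at $t$, and $|L(\lambda)|=3$.

We treat the remaining partitions by induction on $k$. Let $k\ge2$ and $d(\lambda)\ge p$, with $\lambda\ne(3^3)$, and suppose for a contradiction that $|L(\lambda)|\le p$. By induction, $|L(\mu)|\ge2$ for every non-linear $\mu\vdash m$. So Lemmas~\ref{lem:nonlinear} and~\ref{lem:lift}(a) give a member of $L(\lambda)$ outside $T$. By \eqref{eq:galois}, it follows that
\begin{equation}\label{eq:single}
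\text{no two members of $L(\lambda)$ lie over the same character of $P_m$},
\end{equation}
since their quotient would generate $T$. Hence $\lambda$ is not a hook, by Lemma~\ref{lem:oddhooks}, and is not twisted, by Lemma~\ref{lem:lift}(c). For $p\ge5$ this contradicts Lemma~\ref{lem:twisted}.

So $p=3$, and there are distinct roots $\mu,\nu$ such that $(\mu,\mu,\nu)$ occurs in $\lambda$. By \eqref{eq:single} and Lemma~\ref{lem:lift}(b), the sets $L(\mu)$ and $L(\nu)$ are disjoint. Their union has at most three elements by Lemma~\ref{lem:lift}(a), so $\mu$ or $\nu$ is linear. After conjugating, we may assume that $\lambda$ has at most three rows, and Lemma~\ref{lem:kostant} leaves two cases.
\begin{itemize}
\item $\lambda=(m,m,m)$, with $m\ge9$. The packets $(m,m)$ and $(m)$ give the root $(2m/3,m/3)$. This root has more than three linear constituents by induction, and hence so has $\lambda$, a contradiction.
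\item $\lambda=(x,y,y)$ or $(x,x,y)$, with $x\ge y+3$. In the first shape $y\ge2$, as $\lambda$ is not a hook, and in the second $y\ge1$, as $n$ is odd. So $\lambda=(5,2,2)+\rho$ or $(4,4,1)+\rho$, where $\rho$ has at most three rows and hence has the root $(m-3)$. By Pieri's rule, $((1^3),(1^3),(3))$ occurs in $(5,2,2)$, and $((1^3),(3),(3))$ occurs in $(4,4,1)$. By Lemma~\ref{lem:semigroup}, a non-constant triple with entries $(m-2,1^2)$ and $(m)$ occurs in $\lambda$. Both are hooks with even leg, so Lemmas~\ref{lem:oddhooks} and~\ref{lem:lift}(b) contradict \eqref{eq:single}.
\end{itemize}

\smallskip

(2) Write $n=q+r$ with $q=p^k$ and $r\ge1$. Suppose first that $r\ge p$. Then $\lambda$ contains non-linear partitions of $q$ and of $r$, and each of these has a non-trivial linear constituent by (1) and \eqref{eq:contain}. By \eqref{eq:product}, some member of $L(\lambda)$ is non-trivial on $P_q$, and some member is non-trivial on $P_r$. If $|L(\lambda)|\le p$, then \eqref{eq:galois} gives a member $\phi_1\times\phi_2$ with both factors non-trivial. But $\overline{\phi_1}\times\phi_2$ also belongs to $L(\lambda)$ by \eqref{eq:product}, and it is not a power of $\phi_1\times\phi_2$. Hence $|L(\lambda)|>p$.

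Now let $r<p$. Then $P_n=P_q$, and $L(\lambda)$ is the union of the sets $L(\mu)$ over all $\mu\subseteq\lambda$ of size $q$.

If $d(\lambda)<p$ or $k=1$, then every such $\mu$ has depth less than $p$, and at least one is non-linear. By \eqref{eq:shallow}, $L(\lambda)=T$ unless every such $\mu$ has depth $1$, in which case $L(\lambda)=T\setminus\{\triv\}$. For $q=3$ this exception occurs precisely when $\lambda=(2^2)$. For $q\ge5$ it never occurs, because a partition properly containing $(q-1,1)$ contains $(q)$, $(q-2,2)$ or $(q-2,1^2)$, and similarly for the conjugates.

Finally let $k\ge2$ and $d(\lambda)\ge p$. From a partition of size at least $2p+2$ and depth at least $p$, we can remove a box and keep the depth at least $p$. If the depth exceeds $p$, any removable box will do. If it equals $p$, remove the last box of the first row or first column, whichever is longer. Since $q\ge2p+1$, we reach some $\mu\subseteq\lambda$ of size $q$ with $d(\mu)\ge p$. If $\mu=(3^3)$, we replace it by $(4,3,2)$ or its conjugate, one of which lies in $\lambda$. Then $|L(\lambda)|\ge|L(\mu)|>p$ by (1).
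\end{proof}

\end{document}
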